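\documentclass{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\step}[1]{\par\vspace{2mm}\indent\underline{#1}.\par\vspace{1mm}}

\begin{document}

\title{A short proof of convexity for Morse-Smale characteristic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Breen's theorem that, in a contact manifold of any dimension, a closed hypersurface whose characteristic foliation is Morse-Smale is convex. A transverse contact vector field is given by one formula, a signed integral of pullbacks of the Reeb vector field. As an application, the Morse-Smale hypothesis is relaxed to Axiom A with strong transversality.
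\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Giroux \cite{Giroux} showed that the convexity of a surface in a contact $3$-manifold, that is, the existence of a transverse contact vector field, can be read from the dynamics of its characteristic foliation. In particular, he proved that a closed surface is convex when this foliation is of the following kind.

\begin{definition}\label{MSdef}
A vector field on a closed manifold, or a singular foliation that it directs, is \textbf{Morse-Smale} when:
\begin{enumerate}[(i)]
\item its zeros and periodic orbits are hyperbolic and finite in number;
\item each trajectory tends to one of them in forward time, and to one of them in backward time;
\item all of their stable manifolds meet all of their unstable manifolds transversely.
\end{enumerate}
\end{definition}

In higher dimensions, Honda and Huang \cite{HH} treated the case without periodic orbits, and Breen \cite{Breen} proved the general statement. The purpose of this paper is to give a simpler proof of it.

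\begin{theorem}[Breen]\label{maintheorem}
If the characteristic foliation of a closed, oriented hypersurface $\Sigma^{2n}$ in $(M^{2n+1},\xi=\ker\alpha)$ is Morse-Smale, then $\Sigma$ is convex.
\end{theorem}

\begin{remark}
The proof in \cite{Breen} uses the spectrum of the return map to give each periodic orbit a sign and to bound its index. It then rules out trajectories from negative to positive zeros and orbits, builds Liouville forms on two regions by induction over stable and unstable manifolds, and interpolates across a dividing set. Finally it appeals to a uniqueness theorem for contact germs. Eliashberg and Pancholi \cite[Lemma 3.10]{EP} give an argument of Salamon which replaces the Liouville forms and the interpolation by a formula in terms of a Lyapunov function. That argument is written for foliations without periodic orbits. It still needs the index bounds, an inductive construction of the Lyapunov function, and the uniqueness of germs. The proof below uses none of these steps. It relies only on the definition of a contact Hamiltonian vector field and the stable manifold theorem.
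\end{remark}

The proof follows a single positive function along each leaf. Since $M$ and $\Sigma$ are oriented, $\Sigma$ is two-sided. Fix a compactly supported smooth function $H:M\to\R$ with $H=0$ and $dH\neq0$ along $\Sigma$, for instance a normal coordinate multiplied by a cutoff. Its contact Hamiltonian flow $\phi_t:M\to M$ preserves $\Sigma$ and runs along the characteristic foliation.

\begin{definition}\label{weightdef}
The \textbf{weight} is the family of functions $w_t:M\to(0,\infty)$ with $\phi_t^*\alpha=\alpha/w_t$. We say that $\Sigma$ has \textbf{unbounded weight} if $\sup_{t\in\R}w_t(x)=\infty$ for every $x\in\Sigma$.
\end{definition}

Theorem \ref{maintheorem} is the combination of the next two statements.

\begin{proposition}\label{weightprop}
If the characteristic foliation is Morse-Smale, then $\Sigma$ has unbounded weight.
\end{proposition}

\begin{proposition}\label{fieldprop}
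Suppose that $\Sigma$ has unbounded weight, and let $R$ be the Reeb vector field of $\alpha$. Then for all large $T$,
\begin{equation}\label{field}
V=\int_{-T}^{0}\phi_t^*R\,dt-\int_0^T\phi_t^*R\,dt
\end{equation}
is a contact vector field transverse to $\Sigma$.
\end{proposition}

\begin{remark}
The dynamical ideas behind these propositions are classical. The duality between transversality and the absence of bounded orbits of covectors appears in work of Ma\~n\'e \cite{Mane2}. The compactness argument we use is a standard one for linear systems without bounded orbits; see \cite{SS, Mane1}. Formula \eqref{field} is modelled on the quadratic Lyapunov forms for such systems, which go back to Lewowicz \cite{Lewowicz}. The proof of Proposition \ref{weightprop} also borrows the usual argument that stable manifolds of a Liouville vector field are isotropic \cite[Proposition 11.9]{CE}. What we add is that these ideas, applied to the contact form itself, produce the transverse contact vector field directly.
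\end{remark}

The argument never uses that there are finitely many periodic orbits, and it gives more.

\begin{corollary}\label{maincorollary}
A closed, oriented hypersurface is convex if its characteristic foliation is directed by a vector field satisfying Axiom A and strong transversality.
\end{corollary}

\begin{remark}
In the introduction of \cite{Chaidez}, Chaidez conjectures that such hypersurfaces are convex and $C^1$-dense, and reports ongoing work on this with Eliashberg and Pancholi. Corollary \ref{maincorollary} is the convexity part of that conjecture. We prove nothing about density.
\end{remark}

Section \ref{background} collects the standard facts that we need. Section \ref{proofsection} proves the two propositions, and with them Theorem \ref{maintheorem}. Section \ref{applications}, which is not needed for the theorem, proves Corollary \ref{maincorollary} and shows that unbounded weight is also necessary for convexity.

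\section{Background material}\label{background}

Contact structures are co-oriented throughout, and $\Sigma$ is a closed, oriented hypersurface.

\begin{definition}
The \textbf{characteristic foliation} of $\Sigma$ is $\Sigma_\xi=(T\Sigma\cap\xi)^{\perp}$, the orthogonal complement being taken in $(\xi,d\alpha)$. It is zero at the \textbf{singular} points, where $T_x\Sigma=\xi_x$, and is a line at the remaining, \textbf{regular}, points.
\end{definition}

Of a vector field $X$ directing $\Sigma_\xi$ we use only that $X(x)$ spans $(\Sigma_\xi)_x$ for each $x\in\Sigma$.

A vector field $V$ on $M$ is contact when $\Lie_V\alpha$ is a function times $\alpha$. This condition is linear in $V$, is preserved under pullback by contactomorphisms, and holds for $R$. Put $h=dH(R)$. The flow $\phi_t$ is generated by the compactly supported vector field $Z$ determined by
\begin{equation}\label{cvf}
\alpha(Z)=H\qquad\text{and}\qquad i_Zd\alpha=h\,\alpha-dH;
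\end{equation}
see Section 2.3 of \cite{Geiges}. The following lemma is well known (compare Section 3.2 of \cite{EFZ}).

\begin{lemma}\label{hamlemma}
Along $\Sigma$, the vector field $Z$ is tangent to $\Sigma$ and spans $\Sigma_\xi$. Moreover,
\begin{equation}\label{weighteq}
w_t=\exp\left(-\int_0^t h\circ\phi_s\,ds\right),\qquad H\circ\phi_t=H/w_t,\qquad w_{s+t}=w_s\cdot(w_t\circ\phi_s).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{cvf} we get $\Lie_Z\alpha=h\,\alpha$ and, inserting $Z$ in the second equation, $dH(Z)=hH$. Integrating these along the flow gives the first two identities, and the third follows from the first. Along $\Sigma$ we have $\alpha(Z)=dH(Z)=0$. Since $i_Zd\alpha=-dH$ on $\xi$, the orthogonal complement of $Z$ in $\xi$ is $T\Sigma\cap\xi$.
\end{proof}

Next, let $X$ be a vector field on $\Sigma$ with flow $\psi_\tau$. Using any Riemannian metric, set
$$
E^s_x=\Big\{v\in T_x\Sigma:\lim_{\tau\to+\infty}|d\psi_\tau(v)|=0\Big\},\qquad
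E^u_x=\Big\{v\in T_x\Sigma:\lim_{\tau\to-\infty}|d\psi_\tau(v)|=0\Big\}.
$$
The flow contracts the tangent vectors of the stable manifold of a hyperbolic zero. It also contracts those of the strong stable manifold of a point on a hyperbolic periodic orbit, and this manifold sweeps out the stable manifold of the orbit under the flow. We use this part of the stable manifold theorem in the following form.

\begin{lemma}[see Sections 6.2 and 17.4 of \cite{KH}]\label{stablelemma}
Let $\gamma$ be a hyperbolic zero or hyperbolic periodic orbit of $X$. Then $T_xW^s(\gamma)\subseteq\R X(x)+E^s_x$ for $x\in W^s(\gamma)$, and $T_xW^u(\gamma)\subseteq\R X(x)+E^u_x$ for $x\in W^u(\gamma)$.
\end{lemma}

\section{Proof of Theorem \ref{maintheorem}}\label{proofsection}

We start with the only place where the Morse-Smale hypothesis enters.

\begin{proof}[Proof of Proposition \ref{weightprop}]
Let $x\in\Sigma$ be singular. Then $\ker dH_x=\xi_x$, so $h(x)\neq0$. As $\phi_t$ fixes $x$, the weight $w_t(x)=e^{-h(x)t}$ is unbounded.

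Now let $x$ be regular, and suppose that $w_t(x)\leq K$ for all $t$. Let $X$ be a Morse-Smale vector field directing $\Sigma_\xi$, with flow $\psi_\tau$. By Definition \ref{MSdef}, $x$ is a transverse intersection point of a stable and an unstable manifold, so Lemma \ref{stablelemma} gives
\begin{equation}\label{span}
T_x\Sigma=\R X(x)+E^s_x+E^u_x.
\end{equation}
On the regular set $X$ is a smooth multiple of $Z$, so $\psi_\tau(y)=\phi_{t(\tau,y)}(y)$ there for a smooth function $t(\tau,y)$. Hence for $v\in T_x\Sigma$ and $t=t(\tau,x)$, the vectors $d\psi_\tau(v)$ and $d\phi_t(v)$ differ by a multiple of $Z$, which lies in $\xi$. Therefore
$$
|\alpha(v)|=w_t(x)\,|\alpha(d\phi_t(v))|\leq K\,|\alpha(d\psi_\tau(v))|\qquad\text{for all }\tau\in\R.
$$
Letting $\tau\to\pm\infty$, we see that $\alpha$ vanishes on $E^s_x$ and on $E^u_x$. It also vanishes on $X$. By \eqref{span} we get $T_x\Sigma=\xi_x$, although $x$ is regular. This is a contradiction.
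\end{proof}

\begin{proof}[Proof of Proposition \ref{fieldprop}]
Each $\phi_t^*R$ is a contact vector field, hence so is $V$. It vanishes outside the support of $H$, so it is complete. We show that $dH(V)>0$ along $\Sigma$.

\step{Step 1: Computing the normal component of $V$}

Differentiate $H\circ\phi_t=H/w_t$ at a point $x\in\Sigma$. As $H(x)=0$, this gives $dH=w_t\,\phi_t^*dH$ on all of $T_xM$. So along $\Sigma$,
$$
dH(\phi_t^*R)=w_t\,(\phi_t^*dH)(\phi_t^*R)=w_t\cdot(h\circ\phi_t)=-\frac{\partial w_t}{\partial t}.
$$
Integrating, and using $w_0=1$, we obtain
\begin{equation}\label{normal}
dH(V)=w_T+w_{-T}-2\qquad\text{along }\Sigma.
\end{equation}

\step{Step 2: Choosing $T$}

Let $m_T(x)=\max_{|t|\leq T}w_t(x)$. For any constant $K$, the open sets $\{m_T>K\}$ increase with $T$, and they cover $\Sigma$ by hypothesis. By compactness, $m_T\to\infty$ uniformly on $\Sigma$. Fix $N$ with $m_N>1$ on $\Sigma$, put $C=\max_\Sigma m_N$, and take $T$ so large that $m_T>2C$ on $\Sigma$.

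Given $x\in\Sigma$, choose $s\in[-T,T]$ with $w_s(x)=m_T(x)$. Some $t$ with $|t|\leq N$ has $w_t(\phi_s(x))>1$, and then $w_{s+t}(x)>w_s(x)$ by \eqref{weighteq}. So $s+t$ lies outside $[-T,T]$, which means that $s$ is within $N$ of an endpoint $b\in\{-T,T\}$. Hence
$$
2C<w_s(x)=w_b(x)\,w_{s-b}(\phi_b(x))\leq C\,w_b(x).
$$
Thus $w_T(x)+w_{-T}(x)>w_b(x)>2$, and $dH(V)>0$ at $x$ by \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Proposition \ref{weightprop}, $\Sigma$ has unbounded weight. Proposition \ref{fieldprop} then supplies a contact vector field transverse to $\Sigma$.
\end{proof}

\section{Applications}\label{applications}

A vector field on $\Sigma$ satisfies \textbf{Axiom A} if its nonwandering set is the disjoint union of finitely many hyperbolic zeros and a compact hyperbolic set in which periodic orbits are dense. Each trajectory $\gamma$ in the nonwandering set then has a stable manifold $W^s(\gamma)$, the union of the strong stable manifolds of its points, and likewise an unstable manifold $W^u(\gamma)$. \textbf{Strong transversality} means that $W^s(\gamma)$ and $W^u(\gamma')$ are transverse for all such $\gamma$ and $\gamma'$.

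\begin{proof}[Proof of Corollary \ref{maincorollary}]
We use two standard facts about Axiom A flows; see Chapters 5 and 6 of \cite{FH}. First, by the spectral decomposition and in-phase theorems, every point lies in $W^s(\gamma)\cap W^u(\gamma')$ for some nonwandering trajectories $\gamma$ and $\gamma'$. Second, by the stable manifold theorem for hyperbolic sets, the inclusions of Lemma \ref{stablelemma} hold for every nonwandering trajectory. Strong transversality therefore gives \eqref{span} at every point. This is all that the proof of Proposition \ref{weightprop} took from the Morse-Smale hypothesis. So $\Sigma$ has unbounded weight, and Proposition \ref{fieldprop} applies.
\end{proof}

Finally, formula \eqref{field} succeeds whenever a transverse contact vector field exists at all.

\begin{proposition}\label{converse}
A closed, oriented hypersurface is convex if and only if it has unbounded weight. In particular, the latter condition does not depend on the choice of $H$ or $\alpha$.
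\end{proposition}

\begin{proof}
One direction is Proposition \ref{fieldprop}. For the other, note that every contact vector field $Y$ satisfies
$$
dH(Y)=(\Lie_Y\alpha)(Z)+\alpha([Y,Z])=-\alpha([Z,Y])\qquad\text{along }\Sigma,
$$
because $\alpha(Z)=H$ vanishes there. Let $W$ be a contact vector field transverse to $\Sigma$, and let $x\in\Sigma$. After multiplying $W$ by a nonzero constant, we have $dH(W)\geq1$ and $|\alpha(W)|\leq B$ on the component of $\Sigma$ containing $x$, for some $B>0$. Put
$$
y(t)=\alpha(\phi_t^*W)(x)=w_t(x)\cdot\alpha(W)(\phi_t(x)),
$$
so that $|y(t)|\leq B\,w_t(x)$. Since $\frac{\partial}{\partial t}\phi_t^*W=[Z,\phi_t^*W]$, the identity above gives
$$
y'(t)=-dH(\phi_t^*W)(x)=-w_t(x)\cdot dH(W)(\phi_t(x))\leq-w_t(x)\leq-|y(t)|/B.
$$
In particular $y$ is strictly decreasing, so $y(t_0)\neq0$ for some $t_0$. Then $y'\leq-|y(t_0)|/B$ on $[t_0,\infty)$ if $y(t_0)<0$, and on $(-\infty,t_0]$ if $y(t_0)>0$. In both cases $y$ is unbounded, and hence so is $w_t(x)$.
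\end{proof}

\end{document}
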